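# Quantum Transport in Chaotic Cavities with Any Finite Symmetry Group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the random $S$-matrix model of a two-lead chaotic cavity invariant under an arbitrary finite group of unitary and antiunitary operations. The transmission eigenvalues are an independent superposition of ten basic ensembles, selected by three group-theoretic indicators. Their joint density, and the mean and variance of the conductance, are obtained for all channel numbers. With $g$ symmetry operations the variance never exceeds $g/8$, and it tends to $g/16$ for wide, equal leads. For any number of leads we find the exact mean conductance matrix and prove a Gaussian limit law, in which weak localization is a signed count of antiunitary involutions.

---

Symmetry fixes the size and sign of interference effects in the conductance of a chaotic cavity. When time reversal is the only possible symmetry, the scattering matrix $S$ is modeled by one of Dyson's three circular ensembles [1,2]. Spatial symmetry is harder. It splits $S$ into blocks, but an operation that moves one lead onto another makes the conductance depend on several blocks at once.

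Baranger and Mello [3], building on Ref. [4], treated spinless planar cavities with up-down (UD), left-right (LR) and four-fold (4F) reflection symmetry. They found the mean and variance of the conductance, and its distribution for one and two channels. The joint density of transmission eigenvalues was later obtained when a lead-exchanging symmetry splits $S$ into two independent circular ensembles [5,6], and the symplectic version of that model was studied further in Ref. [7]. Direct processes and weak symmetry breaking were considered in Refs. [8,9]. These works concern two leads and Abelian spatial groups of order at most four. General groups have been treated for closed systems [1,10] but, to our knowledge, not for transport.

Here we allow any finite group, Abelian or not, with or without spin and magnetic field. There are three results:

1. A complete classification and exact solution for two leads [Eqs. (3), (8) and Table II].
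2. A sharp bound on the conductance fluctuations, valid for all channel numbers [Eq. (9)].
3. Exact and asymptotic laws for any number of leads [Eqs. (12)–(15)].

As in Ref. [3], the physical hypothesis is that the leads are ideal and $S$ follows the invariant measure. All results are derived from this hypothesis.

***Symmetry constraints on the $S$-matrix—*** Lead $i$ has $N_i$ channels, spin included, and $P_i$ projects onto them in the channel space of dimension $M=\sum_iN_i$. The transmission coefficients, in units of $e^2/h$, are $T_{ij}={\rm tr}(P_iSP_jS^\dagger)$. Outgoing amplitudes are referred to the waves reflected by symmetric walls across the leads, so that $S=1$ describes closed leads.

Let $G$ be a finite group of unitary and antiunitary operators that permute the leads, $\gamma P_i\gamma^{-1}=P_{\gamma(i)}$. For spin $1/2$ this is the double group. Let $Z\subset G$ be the subgroup of pure phases, so that $g=|G|/|Z|$ counts distinct operations. Antiunitary operations exchange incoming and outgoing waves. Invariance therefore means

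$$uSu^{-1}=S,\qquad aSa^{-1}=S^\dagger \tag{1}$$

for every unitary $u$ and antiunitary $a$ in $G$.

We begin with two leads, $L$ and $R$, and write $T=T_{RL}$. Let $G_0$ consist of the unitary operations that preserve the leads. It has at most three other cosets: antiunitary preserving, antiunitary exchanging, and unitary exchanging.

The channel space is a sum of sectors $V_\rho\otimes E_\rho$, where $\rho$ is an irreducible representation of $G_0$ of dimension $d_\rho$. The multiplicity space $E_\rho$ has $n_L$ dimensions in the left lead and $n_R$ in the right. On this sector $S=1\otimes s_\rho$. Define

$$\nu=\frac1{|G_0|}\sum_{a\ {\rm preserving}}{\rm tr}\,\rho(a^2),\qquad \nu'=\frac1{|G_0|}\sum_{a\ {\rm exchanging}}{\rm tr}\,\rho(a^2). \tag{2}$$

Put $\kappa=1$ if a unitary exchanging operation maps the sector to itself, and $\kappa=0$ otherwise.

By Schur's lemma, an operation $\gamma$ that fixes the sector acts on it as a tensor product. Its factor $w_\gamma$ on $E_\rho$ depends, up to a phase, only on the coset of $\gamma$, and $s_\rho$ obeys Eq. (1) with $w_\gamma$ in place of $\gamma$. Wigner's test [11] states that each sum in Eq. (2) vanishes unless its coset fixes the sector, and otherwise equals $w_a^2=\pm1$.

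The cosets that fix a sector form a group of order $c=1$, $2$ or $4$. Hence none, one or all three of $\nu,\nu',\kappa$ are nonzero, which leaves the ten classes of Table I. The counting is that of Altland and Zirnbauer [12], although no particle-hole symmetry is involved.

**TABLE I.** The ten classes. $\Theta$ is time reversal and SO is spin-orbit coupling.

| $(\nu,\nu',\kappa)$ | $c$ | A realization |
|---|---|---|
| $(0,0,0)$ | 1 | no symmetry |
| $(+,0,0)$ | 2 | $\Theta$, spinless |
| $(-,0,0)$ | 2 | $\Theta$, SO |
| $(0,+,0)$ | 2 | LR mirror in a perpendicular field |
| $(0,-,0)$ | 2 | product of 3D inversion and $\Theta$, SO |
| $(0,0,1)$ | 2 | half-turn in a perpendicular field |
| $(+,+,1)$ | 4 | LR mirror and $\Theta$, spinless |
| $(-,-,1)$ | 4 | 3D inversion and $\Theta$, SO |
| $(+,-,1)$ | 4 | fourfold rotoreflection about the current axis and $\Theta$, spinless (modes odd under its square) |
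| $(-,+,1)$ | 4 | LR mirror and $\Theta$, SO |

The remaining operations carry $\rho$ through an orbit of $o_\rho=|G/G_0|/c$ sectors. They determine the other matrices in the orbit from $s_\rho$, and map transmission blocks to transmission blocks or their adjoints. The two transmission blocks $t,t'$ of a unitary matrix have the same nonzero singular values. Each nonzero transmission eigenvalue of $s_\rho$ is therefore repeated $d_\rho o_\rho$ times in $S$, and

$$T=\sum_{\rm orbits}d_\rho\, o_\rho\, T_\rho , \tag{3}$$

where $T_\rho$ is the transmission of $s_\rho$.

***Invariant measure—*** Let $\mathcal A$ be the algebra of matrices that commute with all unitary operations, and $\mathcal U$ its unitary group. On $\mathcal A$, the map $V^\sharp=aV^\dagger a^{-1}$ does not depend on the antiunitary $a$ chosen. Equation (1) says that $S\in\mathcal U$ and $S^\sharp=S$.

Every such $S$ equals $VV^\sharp$: take $V=\sqrt S$, a polynomial in $S$. The unique probability measure invariant under $S\to VSV^\sharp$ is thus the law of $VV^\sharp$ with $V$ Haar distributed on $\mathcal U$. If $G$ has no antiunitary element, $S$ itself is Haar distributed. This is the ensemble of Ref. [3], written for general $G$.

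The group $\mathcal U$ has one factor for each orbit of sectors under the unitary operations. The factor of $\rho$ consists of the unitaries $y$ on $E_\rho$ that commute with the unitary $w_\gamma$. If an antiunitary operation fixes $\rho$, we use it to compute $\sharp$ and get $s_\rho=yy^\sharp$. Otherwise $s_\rho=yy'$, with $y'$ independent of $y$, so $s_\rho$ is Haar distributed. Different $G$-orbits involve different factors, so *the terms of Eq. (3) are independent*.

Two families of laws for the transmission eigenvalues $\tau_1,\dots,\tau_m$ will occur:

$${\rm Jac}(m,\beta;\xi,\zeta):\quad \prod_{j<k}|\tau_j-\tau_k|^\beta\prod_j\tau_j^{\xi}(1-\tau_j)^{\zeta}\,d\tau_j,$$

$${\rm Cir}(m,\beta):\quad \prod_{j<k}|e^{i\theta_j}-e^{i\theta_k}|^\beta\prod_jd\theta_j,\qquad \tau_j=\sin^2(\theta_j/2). \tag{4}$$

Write $n=\min(n_L,n_R)$, $\ell=n_L+n_R$, $\Delta=|n_L-n_R|$, and $e=n\bmod2$. Sectors with $n=0$ do not transmit and are dropped. If $\nu'$ or $\kappa$ is nonzero, then $n_L=n_R$. The results are in Table II, which we derive case by case.

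**TABLE II.** Joint law of the transmission eigenvalues, and variance, in each class. Each $\tau_j$ occurs $\delta$ times, and all other eigenvalues vanish. Here $v_\pm=\dfrac{2n_Ln_R(n_L\pm1)(n_R\pm1)}{\ell(\ell\pm1)^2(\ell\pm3)}$.

| Class | Law | $\delta$ | ${\rm var}\,T_\rho$ |
|---|---|---|---|
| $(0,0,0)$ | ${\rm Jac}(n,2;\Delta,0)$ | 1 | $n_L^2n_R^2/[\ell^2(\ell^2-1)]$ |
| $(+,0,0)$ | ${\rm Jac}(n,1;\frac{\Delta-1}2,0)$ | 1 | $v_+$ |
| $(-,0,0)$ | ${\rm Jac}(\frac n2,4;\Delta+1,0)$ | 2 | $v_-$ |
| $(0,+,0)$ | ${\rm Jac}(n,1;0,-\frac12)$ | 1 | $v_+$ |
| $(0,-,0)$ | ${\rm Jac}(\lfloor\frac n2\rfloor,4;2e,1)$ | 2 | $v_-$ |
| $(0,0,1)$ | ${\rm Cir}(n,2)$ | 1 | $1/8$ |
| $(+,+,1)$ | ${\rm Cir}(n,1)$ | 1 | $n/(4n+4)$ |
| $(-,-,1)$ | ${\rm Cir}(\frac n2,4)$ | 2 | $n/(4n-4)$ |
| $(+,-,1)$ | ${\rm Jac}(\lfloor\frac n2\rfloor,2;e-\frac12,\frac12)$ | 2 | $1/4$ (zero if $n=1$) |
| $(-,+,1)$ | ${\rm Jac}(\frac n2,2;\frac12,-\frac12)$ | 2 | $1/4$ |

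Below, $K$ is complex conjugation, and $J$ is $i\sigma_y$ or a direct sum of copies of it. An antiunitary operator with square $+1$ or $-1$ takes the form $K$ or $JK$ in a suitable basis.

*(a) Classes $(\nu,0,0)$.* Choosing such a basis in each lead makes $s_\rho$ a member of the CUE, COE or CSE. The first three rows are the standard laws for these ensembles [2].

*(b) Classes $(0,\nu',0)$.* Take the $w_a$-image of a left basis as the right basis. Then $w_a=EK$ with $E=\begin{pmatrix}0&\nu'\\1&0\end{pmatrix}$, and

$$W=s_\rho E=yEy^T,\qquad y\ \text{Haar distributed on }U(2n).$$

The diagonal blocks of $W$ are $t'$ and $\nu't$. For $\nu'=+1$, $W$ is a COE matrix with reflection and transmission interchanged, as found in Ref. [3].

For $\nu'=-1$, $W$ is antisymmetric. Bring $t'$ to the normal form of an antisymmetric matrix under unitary congruence [13]. Unitarity then fixes the off-diagonal block up to a unitary factor. Since that block is almost surely invertible, unitarity also fixes the last block. Thus $W=V^TW_0V$ with $V\in U(n)\times U(n)$, where $W_0$ is the direct sum of the real orthogonal matrices

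$$W_j=\sin\phi_j\;\sigma_z\otimes J+\cos\phi_j\;J\otimes1,\qquad \tau_j=\sin^2\phi_j,$$

and of one $2\times2$ block $J$ if $n$ is odd. The first tensor factor is the lead index.

The generic stabilizer of $W_0$ is independent of the angles. The directions $d\phi_j$ have constant length and are orthogonal to each other and to the orbit. The density of the angles is therefore proportional to the product of the nonzero singular values of the differential along the orbit.

With $dV=X_a+iX_s$, where $X_a$ is real antisymmetric and $X_s$ real symmetric, that differential is $[W_0,X_a]+i\{W_0,X_s\}$. On the block $(j,k)$ the two parts have Gram operators

$$2\mp2(\sin\phi_j\sin\phi_k\,\Gamma_1+\cos\phi_j\cos\phi_k\,\Gamma_2).$$

Here $\Gamma_1$ and $\Gamma_2$ are conjugation by $\sigma_z\otimes J$ and $J\otimes1$, acting on real lead-diagonal $4\times4$ matrices. They are commuting involutions whose four joint eigenspaces are two-dimensional. The blocks contribute as follows.

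- For $j<k$, each Gram operator has eigenvalues $2\pm2\cos(\phi_j\pm\phi_k)$, each twice. Since $\sin(\phi_j-\phi_k)\sin(\phi_j+\phi_k)=\tau_j-\tau_k$, the factor is $(\tau_j-\tau_k)^4$.
- For $j=k$, restricted to antisymmetric and symmetric matrices respectively, the nonconstant eigenvalues are $4\cos^2\phi_j$ three times and $4\sin^2\phi_j$ once. This gives $\sin\phi_j\cos^3\phi_j\,d\phi_j\propto(1-\tau_j)\,d\tau_j$.
- For odd $n$, the block joining $W_j$ to $J$ has eigenvalues $2\pm2\cos\phi_j$, each twice for each Gram operator. The factor is $\tau_j^2$.

This proves the fifth row.

*(c) Classes with $\kappa=1$.* Let $R$ be the unitary $w_\gamma$, with its phase chosen so that $R^2=1$. Take the $R$-image of a left basis as the right basis. Then $r=r'$ and $t=t'$, and with $s_\pm=r\pm t$,

$$t^\dagger t=\tfrac14(2-Q-Q^\dagger),\qquad Q=s_-^\dagger s_+ . \tag{5}$$

If $\nu\ne0$, let $\Theta$ be the lead-preserving antiunitary $w_a$, and $\Theta_L$ its restriction to the left lead. We have $\Theta R\Theta^{-1}=\lambda R$ for some phase $\lambda$. Squaring gives $\lambda=\pm1$, and $(R\Theta)^2=\nu'$ gives $\lambda=\nu\nu'$. The remaining constraint is

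$$\Theta_L\,s_\pm\,\Theta_L^{-1}=s_{\pm\lambda}^\dagger . \tag{6}$$

If $\nu=0$ or $\lambda=1$, then $s_+$ and $s_-$ are independent members of the same circular ensemble. By invariance, $Q$ has the eigenphases of that ensemble. This gives the three Cir rows, as in Refs. [5,6].

If $\lambda=-1$, the two blocks are *not* independent: $s_+=U$ is Haar distributed and determines $s_-$. For $\nu=+1$ we have $s_-=U^T$ and $Q=\bar UU$. Wigner's normal form [13] gives $U=V^TOV$, where $O$ is a direct sum of plane rotations through angles $\phi_j$, with an extra entry 1 if $n$ is odd. Then $Q=V^\dagger O^2V$, so each $\tau_j=\sin^2\phi_j$ occurs twice.

The argument in (b) applies again. The differential along the orbit is now

$$O^{-1}dU=(1-{\rm Ad})X_a+i(1+{\rm Ad})X_s,\qquad {\rm Ad}\,X=O^{-1}XO .$$

On both antisymmetric and symmetric matrices, Ad has eigenvalues $e^{i(\pm\phi_j\pm\phi_k)}$, and also $e^{\pm i\phi_j}$ if $n$ is odd. On symmetric matrices it has in addition $e^{\pm2i\phi_j}$. All its other eigenvalues are 1. The density is therefore

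$$\prod_{j<k}(\tau_j-\tau_k)^2\prod_j(1-\tau_j)\,\tau_j^{e}\,d\phi_j ,$$

which is the ninth row. It is an instance of Weyl's integration formula for disconnected groups [14].

For $\nu=-1$, $n$ is even and $s_-=JU^TJ^{-1}$. Then $Q=-\bar U_1U_1$, where $U_1=J^{-1}U$ is Haar distributed. This replaces $\tau$ by $1-\tau$ and gives the last row.

***Statistics of the two-lead conductance—*** Equation (3) and Table II give the distribution $w(T)$ for every group and channel number. It is the convolution, over orbits, of the laws of $d_\rho o_\rho\delta\sum_j\tau_j$.

For the moments, integrate by parts with the vector field $\sum_j\tau_j(1-\tau_j)\partial_{\tau_j}$ in the Jac case, and with $\sum_j\sin\theta_j\,\partial_{\theta_j}$ in the Cir case. This gives a relation between variance and shot noise, familiar for the standard ensembles [15]:

$$q\,{\rm var}\sum_j\tau_j=\Big\langle\sum_j\tau_j(1-\tau_j)\Big\rangle . \tag{7}$$

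For Cir, $q=1+\beta(m-1)/2$. Each $\theta_j$ is uniform, so the mean of $\sum_j\tau_j$ is $m/2$ and its variance is $m/(8q)$.

For Jac, $q=\xi+\zeta+2+\beta(m-1)$. With $p=\xi+1+\beta(m-1)/2$, Aomoto's integral [16] gives $\langle\tau_1\rangle=p/q$ and $\langle\tau_1\tau_2\rangle=p(p-\beta/2)/[q(q-\beta/2)]$. Equation (7) then yields

$${\rm var}\sum_j\tau_j=\frac{mp(q-p)(q-\beta m/2)}{q^2(q+1)(q-\beta/2)} .$$

Substitution gives the last column of Table II, and the ten means combine into one expression:

$$\langle T\rangle=\sum_{\rm orbits}d_\rho o_\rho\,\frac{n_Ln_R+\nu' n}{n_L+n_R+\nu+\nu'},\qquad {\rm var}\,T=\sum_{\rm orbits}(d_\rho o_\rho)^2\,{\rm var}\,T_\rho . \tag{8}$$

Every variance in Table II is at most $c/8$. The first is at most $1/12$. The inequality of the means gives $v_\pm\le(\ell\pm2)/[8(\ell\pm3)]\le1/4$, apart from the case $v_-=0$ at $\ell=2$. The remaining rows are immediate.

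Now use $o_\rho c=|G/G_0|$ and $\sum_\rho d_\rho^2\le|G_0|/|Z|$. We obtain

$${\rm var}\,T\le g/8\qquad\text{for all }G,\ N_L,\ N_R. \tag{9}$$

The constant is sharp. Equality holds in class $(-,-,1)$ with $G_0=Z$ and one Kramers pair per lead.

***Any number of leads—*** From now on, sums over $u$ and $a$ run over the unitary and antiunitary operations, with one representative from each coset of $Z$. Let $g_u$ be the number of unitary ones. If there are no antiunitary operations, all terms containing $a$ or $\sharp$ are omitted. We write $Y_S=SYS^\dagger$.

Let $A_\alpha$ be a Hermitian basis of $\mathcal A$, orthonormal for the trace. The orthogonal projection onto $\mathcal A$ is the average over $u$, so

$$g_u\sum_\alpha(A_\alpha)_{ij}(A_\alpha)_{kl}=\sum_uu_{il}(u^\dagger)_{kj}.$$

Contract indices, writing an antiunitary operation as a unitary matrix times $K$ where needed. For any matrix $X$,

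$$\begin{aligned}
g_u\sum_\alpha A_\alpha\,{\rm tr}(A_\alpha X)&=\sum_uuXu^\dagger, & g_u\sum_\alpha A_\alpha XA_\alpha&=\sum_uu\,{\rm tr}(u^\dagger X),\\
g_u\sum_\alpha A_\alpha^\sharp\,{\rm tr}(A_\alpha X)&=\sum_aaX^\dagger a^{-1}, & g_u\sum_\alpha A_\alpha XA_\alpha^\sharp&=\sum_aaX^\dagger a .
\end{aligned}\tag{10}$$

Let $i\partial_\alpha$ be the derivative along the flow $S\to e^{i\epsilon A_\alpha}Se^{i\epsilon A_\alpha^\sharp}$. The measure is invariant, so $\langle\partial_\alpha(\cdots)\rangle=0$. Since $\partial_\alpha Y_S=[A_\alpha,Y_S]+S[A^\sharp_\alpha,Y]S^\dagger$, Eqs. (1) and (10) give

$$g_u\sum_\alpha A_\alpha\,\partial_\alpha Y_S=\Omega Y_S-\sum_uu\,{\rm tr}(u^\dagger Y)-\sum_aaY^\dagger a,\qquad \Omega=\sum_uu\,{\rm tr}\,u^\dagger+\sum_aa^2 . \tag{11}$$

Consider an irreducible representation of the unitary subgroup, with dimension $d$, multiplicity $m\geq1$ and Wigner indicator $\nu$. On it, $\Omega$ is the scalar $g_u(m+\nu)/d$. This is positive, because $\nu=-1$ forces $m$ to be even. Averaging Eq. (11) gives the exact mean:

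$$\langle Y_S\rangle=\Omega^{-1}\Big[\sum_uu\,{\rm tr}(u^\dagger Y)+\sum_aaY^\dagger a\Big],\qquad \langle T_{ij}\rangle={\rm tr}\big(P_i\langle(P_j)_S\rangle\big). \tag{12}$$

Now fix $G$, $Z$ and the permutation action on the leads, and let $M\to\infty$. Assume that

$$|{\rm tr}(P_iu)|\le\chi\quad\text{for all }i\text{ and }u\notin Z,\qquad 1\le\chi=O(\sqrt M).$$

A spinless planar device has $\chi=1$. The order $\sqrt M$ is what Weyl's law assigns to a mirror plane of a three-dimensional lead.

Put $x_i=N_i/M$, $X_i=P_i-x_i$ and $C_{ij}=x_i\delta_{ij}-x_ix_j$. Let $\eta(a)=\pm1$ if $a^2=\pm1$, and $\eta(a)=0$ otherwise. We shall prove

$$\langle T_{ij}\rangle=\frac{N_iN_j}M+\sum_a\eta(a)\,C_{i,a(j)}+\frac1M\sum_u{\rm tr}(uX_i)\,{\rm tr}(u^\dagger X_j)+O(\chi/M), \tag{13}$$

$${\rm cov}(T_{ij},T_{kl})=\sum_uC_{i,u(k)}C_{j,u(l)}+\sum_aC_{i,a(l)}C_{j,a(k)}+O(\chi/M). \tag{14}$$

Moreover, let $F=\sum c_{ij}T_{ij}$ be a fixed real combination, and let $v$ be its variance computed from the leading terms of Eq. (14). If $v$ stays bounded away from zero, the total variation distance to the Gaussian law satisfies

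$$d_{TV}\big(F,\ \mathcal N(\langle F\rangle,v)\big)=O(\chi/M). \tag{15}$$

The proof has four steps. The last uses Stein's method with infinitesimal symmetries, in the spirit of Ref. [17].

*(i) Concentration.* The group $\mathcal U$ is a product of groups $U(m)$, with $m=Md/g_u+O(\chi)$ by orthogonality of characters. The Laplacian of $U(m)$ in the Hilbert–Schmidt metric has spectral gap $m$, so the gap of $\mathcal U$ is of order $M$. The trace of a fixed word in $S$, $S^\dagger$ and bounded matrices has gradient $O(\sqrt M)$. By the Poincaré inequality, every such trace has variance $O(1)$.

*(ii) Two factors.* Let $\mathcal D$ be the real span of the $P_i$, and $\mathcal D_0$ its traceless part. All matrices below have bounded norm. We have $\Omega=M+\sum_uO(\chi)u$, and hence $\Omega^{-1}=M^{-1}[1+\sum_uO(\chi/M)u]$. Also ${\rm tr}(Xu)=O(\chi)$ for $X\in\mathcal D_0$ and every $u$. Equation (12) then gives

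$$\langle{\rm tr}\,XY_S\rangle=\frac{{\rm tr}X\,{\rm tr}Y}{M}+O(\chi)\quad(X,Y\in\mathcal D),\qquad \langle{\rm tr}\,uXY_S\rangle=O(1)\quad(X,Y\in\mathcal D_0). \tag{16}$$

Next, $T_{ij}=N_iN_j/M+{\rm tr}[X_i(X_j)_S]$, and

$${\rm tr}(X_i\,aX_ja)={\rm tr}(X_iX_{a(j)}a^2)=M\eta(a)C_{i,a(j)}+O(\chi).$$

Inserting these in Eq. (12) proves Eq. (13). The errors are $O(\chi/M)$ and $O(\chi^3/M^2)$, and the second is no larger in order than the first.

*(iii) Four alternating factors.* Let $\Psi=Y'_SX'Y_SX$ with $X,X',Y,Y'\in\mathcal D_0$. Expand $g_u\sum_\alpha\langle\partial_\alpha{\rm tr}(A_\alpha\Psi)\rangle=0$ using Eqs. (10) and (11). The result consists of ${\rm tr}(\Omega\Psi)$, single traces of size $O(M)$, and the products

$${\rm tr}(u^\dagger Y')\,{\rm tr}(uX'Y_SX),\qquad {\rm tr}(u^\dagger Y'_SX')\,{\rm tr}(uY_SX),\qquad {\rm tr}(u^\dagger Y'_SX'Y_S)\,{\rm tr}(uX).$$

In each product one factor is $O(M)$. The other is $O(\chi)$, either deterministically or in $L^2$ by (i) and Eq. (16). Since ${\rm tr}(\Omega\Psi)=M\,{\rm tr}\Psi+O(M\chi)$, we conclude that

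$$\langle{\rm tr}\,\Psi\rangle=O(\chi). \tag{17}$$

*(iv) Gaussian limit.* Put $\Phi=\sum c_{ij}(X_j)_SX_i$, so that $F={\rm tr}\,\Phi+{\rm const}$. For a $C^1$ function $f$, the identity $\sum_\alpha\langle\partial_\alpha[{\rm tr}(A_\alpha\Phi)f(F)]\rangle=0$ and Eq. (11) give

$$\big\langle({\rm tr}\,\Omega\Phi-\langle{\rm tr}\,\Omega\Phi\rangle)f(F)\big\rangle=M\langle\Lambda f'(F)\rangle,\qquad \Lambda=-\frac{g_u}M\sum_\alpha{\rm tr}(A_\alpha\Phi)\,\partial_\alpha F .$$

By (i), the centered trace on the left equals $M(F-\langle F\rangle)$, up to $O(\chi)$ in $L^2$.

To evaluate $\Lambda$, use

$$\partial_\alpha{\rm tr}(XY_S)={\rm tr}(A_\alpha[Y_S,X])+{\rm tr}(A_\alpha^\sharp[Y,S^\dagger XS])$$

together with Eq. (10). The coefficient of $c_{ij}c_{kl}$ in $M\Lambda$ is

$$\sum_u{\rm tr}\big[X_{u(k)}X_i\,(X_jX_{u(l)})_S\big]+\sum_a{\rm tr}\big[X_{a(l)}X_i\,(X_jX_{a(k)})_S\big]$$

minus $g$ traces of the form ${\rm tr}\,\Psi$. Since ${\rm tr}(X_iX_j)=MC_{ij}$, Eqs. (16), (17) and step (i) show that $\Lambda=v+O(\chi/M)$ in $L^2$. Therefore

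$$\big|\langle(F-\langle F\rangle)f(F)\rangle-v\langle f'(F)\rangle\big|\le O(\chi/M)\big(\langle f(F)^2\rangle^{1/2}+\|f'\|_\infty\big). \tag{18}$$

Taking $f(F)=F-\langle F\rangle$ and polarizing proves Eq. (14).

For any continuous test function $\varphi$ with $|\varphi|\le1$, the Stein equation $vf'(z)-zf(z)=\varphi(z)-\langle\varphi\rangle_{\mathcal N(0,v)}$ has a solution with $\|f\|_\infty\le\sqrt{2\pi/v}$ and $\|f'\|_\infty\le4/v$ [18]. Inserting it in Eq. (18), with $z=F-\langle F\rangle$, proves Eq. (15).

***Consequences and examples—*** For two leads put $x=x_L$. All entries of $C$ are then $\pm x(1-x)$. The sum over $u$ in Eq. (13) is $O(1/M)$ for bounded $\chi$, and it vanishes if both leads carry the same representation of $G_0$. In either case, as $M\to\infty$ at fixed $x$,

$$\langle T\rangle-\frac{N_LN_R}M\to x(1-x)\Big[\sum_{a\ \rm exchanging}\eta(a)-\sum_{a\ \rm preserving}\eta(a)\Big],\qquad {\rm var}\,T\to g\,x^2(1-x)^2 . \tag{19}$$

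The fluctuations depend only on the *order* of the group, whereas weak localization counts its antiunitary *involutions*. The first statement makes precise, for general groups, the counting of independent level sequences due to Altshuler and Shklovskii [19].

*Reflections.* At zero field, the UD, LR and 4F cavities consist of two sectors $(+,0,0)$, one sector $(+,+,1)$, and two sectors $(+,+,1)$, respectively. In a field they have one sector each, of class $(+,0,0)$, $(0,+,0)$ and $(+,+,1)$. Equation (8) then reproduces all the means and variances of Ref. [3].

*A mirror with spin-orbit coupling.* A mirror acting on spinors commutes with time reversal and squares to $-1$. An LR-symmetric dot with strong spin-orbit coupling is therefore in class $(-,+,1)$. The model with two independent CSE blocks [6,7] is class $(-,-,1)$, which applies when the exchange operation squares to $+1$.

With $N$ orbital modes per lead ($n=2N$), Eq. (8) gives

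$$\langle T\rangle=N+\tfrac12,\qquad {\rm var}\,T=\tfrac14\qquad\text{exactly, for every }N\geq1 .$$

The two-CSE model gives $N$ and $N/(4N-2)$ instead. With $\tau_j=\sin^2(\theta_j/2)$, the density in Table II is proportional to $\{\det[\sin(j-\frac12)\theta_k]\}^2$. Andréief's identity then gives the whole distribution in terms of modified Bessel functions:

$$\langle e^{zT}\rangle=e^{zN}\det\big[I_{j-k}(z)+I_{j+k-1}(z)\big]_{j,k=1}^N .$$

For $N=1$ this is $w(T)=\pi^{-1}\sqrt{T/(2-T)}$ on $0<T<2$.

*A non-Abelian group.* Take a spinless three-dimensional cavity at zero field, with identical leads and symmetry $C_{kv}$ about the current axis. Then $g=4k$ and ${\rm var}\,T\to k/4$. The weak-localization correction tends to $-(k+1)/4$ for odd $k$ and to $-(k+2)/4$ for even $k$.

*Three leads.* Take a spinless planar Y-junction with $C_{3v}$ symmetry and $N$ modes per lead. At zero field, Eqs. (13) and (14) give $\langle T_{12}\rangle-N/3\to-1/9$ and ${\rm var}\,T_{12}\to2/27$. In a perpendicular field the limits are $0$ and $4/27$. Here the field *doubles* the variance.

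***Summary—*** For any finite symmetry group, the two-lead conductance of the invariant ensemble is a weighted sum of independent contributions from ten exactly solvable classes. Three of these, $(0,-,0)$, $(+,-,1)$ and $(-,+,1)$, are absent from the earlier work on symmetric cavities cited above. The last of them describes an ordinary mirror-symmetric dot with spin-orbit coupling. For any number of leads, the mean is known exactly, and in the wide-lead limit the fluctuations are Gaussian with a covariance fixed by how the group permutes the leads. We have not treated tunnel barriers or approximate symmetry, nor derived the invariant ensemble from the dynamics of a particular billiard.
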